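# An elementary proof of Aihara's theorem on τ-tilting finite symmetric algebras that are not tilting-discrete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aihara disproved the conjecture that every τ-tilting finite symmetric algebra is tilting-discrete, using a two-parameter family of trivial extensions. We give a short proof of his full theorem on this family, using only linear algebra and the basic formalism of tilting complexes. The method also shows that every τ-tilting infinite member of the family is tilting-disconnected, which was left open.

## 1. Introduction

Let $K$ be an algebraically closed field, let $D=\operatorname{Hom}_K(-,K)$, and let $m,\ell\ge1$. Let $A$ be given by the quiver with a loop $x$ at vertex $1$ and arrows $y_1,\dots,y_\ell\colon 1\to2$, subject to $x^m=0=xy_i$. Its trivial extension
$$\Lambda=A\ltimes DA$$
is a symmetric algebra. The following is the main theorem of [Ai2] (Theorem 1 there), with its cases regrouped.

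**Theorem A (Aihara).**

* **(a)** $\Lambda$ is τ-tilting finite if and only if $\ell=1$.
* **(b)** $\Lambda$ is tilting-discrete if and only if $\ell=m=1$.
* **(c)** If $m=1$ and $\ell\ge2$, then $\Lambda$ is not tilting-connected.

Thus $\ell=1<m$ gives a τ-tilting finite symmetric algebra that is not tilting-discrete.

### The known proof and the new one

The only previous proof I know is [Ai2, Example 3.2 and Theorem 4.8]. It combines several substantial theorems with computations. The proof below uses none of the inputs in the middle column.

| Assertion | Inputs in [Ai2] | Argument here |
|---|---|---|
| Not tilting-connected | For $\ell=2$, mutation of Brauer graphs [An]. For $\ell\ge3$, the derived equivalence class of $\Lambda$, via Peng–Xiao [PX], and a non-membership check in a matrix group. | The inequality $4-2\ell\le0$ (§3). |
| τ-tilting finite; tilting-discrete | The central reduction theorem of [EJR]; the known tilting-discreteness of representation-finite symmetric algebras [Ai1]. | One lemma for both: if $V\otimes_KW=0$, then $V=0$ or $W=0$ (§4). |
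| τ-tilting infinite; not tilting-discrete | The multiple-arrow criterion; a presentation of a tilt of $A$ and the quiver of its trivial extension; lifting of derived equivalences to trivial extensions [R2]. | A dimension count, and the fact that one Hom space is the radical of $K[x,t]/(x^m,t^2)$ (§5). |

We never compute a presentation of an endomorphism algebra or identify a derived equivalence class.

The argument for (c) also yields a new result. Its proof, in §6, is not needed for Theorem A.

**Theorem B.** If $\ell\ge2$, then $\Lambda$ is not tilting-connected, for any $m\ge1$.

For $m>1$ this is left open in the table at the end of [Ai2, §4]. I do not decide tilting-connectedness for $\ell=1<m$, on which Theorem A makes no claim.

### Credit

The algebras are Aihara's, as is the idea of finding a double arrow after one mutation. Separating $\Lambda$ from $\Lambda[1]$ by classes in $K_0$ goes back to Aihara, Grant and Iyama; see [Ai2, §2]. Positivity of the Cartan form on summands of tilting complexes is used in [EJR, Hi]. He and Le [HL] relate Cartan matrices of rank one to disconnectedness of the two-term mutation graph of surface rigid algebras. Induction on the length of a tilting complex is used in [Ai1, AM]. Lemma 3 is a well-known consequence of [DIJ]; we prove it directly, using Tits's classical dimension count.

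## 2. Preliminaries

Throughout, $\Gamma$ is a basic symmetric $K$-algebra with two simple modules, and $P_1,P_2$ are its indecomposable projective right modules. We work in $\mathsf K^b(\operatorname{proj}\Gamma)$. Tilting complexes are basic and taken up to isomorphism. We represent them by minimal complexes, that is, complexes with radical differentials.

Write $T\ge U$ if $\operatorname{Hom}(T,U[i])=0$ for all $i>0$. We use the following foundational facts.

* **(F1)** [AI, 2.8, 2.11, 2.28] Since $\Gamma$ is symmetric, silting complexes are tilting. The relation $\ge$ partially orders the tilting complexes. Each has exactly two indecomposable summands.
* **(F2)** [AI, 2.31, 2.35] Let $X\oplus Y$ be tilting, with $X,Y$ indecomposable. Replacing $X$ by the cone of its minimal left $\operatorname{add}Y$-approximation gives a tilting complex, the *left mutation* at $X$. Right mutation is dual. If $T>U$ and no tilting complex lies strictly between them, then $U$ is a left mutation of $T$.
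* **(F3)** [R1] For a tilting complex $T$, there is a triangle equivalence $\mathsf K^b(\operatorname{proj}\Gamma)\simeq\mathsf K^b(\operatorname{proj}\operatorname{End}T)$ sending $T$ to $\operatorname{End}T$. The algebra $\operatorname{End}T$ is again symmetric, by the natural duality $\operatorname{Hom}(X,Y)\cong D\operatorname{Hom}(Y,X)$.

For $n\ge0$ put
$$\operatorname{tilt}_n(T)=\{U\text{ tilting}: T\ge U\ge T[n]\}.$$
Then $\operatorname{tilt}_0(T)=\{T\}$, and $\operatorname{tilt}_n(\Gamma)$ consists of the tilting complexes concentrated in degrees $-n,\dots,0$.

The algebra $\Gamma$ is *tilting-discrete* if every $\operatorname{tilt}_n(\Gamma)$ is finite. It is *τ-tilting finite* if $\operatorname{tilt}_1(\Gamma)$ is finite; this set is in bijection with the basic support τ-tilting modules [AIR, Theorem 3.2]. It is *tilting-connected* if any two tilting complexes are joined by a sequence of mutations.

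### Three observations

**(Euler)** The form $\chi(X,Y)=\sum_i(-1)^i\dim\operatorname{Hom}(X,Y[i])$ is bilinear on $K_0=\mathbb Z[P_1]\oplus\mathbb Z[P_2]$, and its Gram matrix is the Cartan matrix. If $T$ is tilting and $X,Y\in\operatorname{add}T$, then $\chi(X,Y)=\dim\operatorname{Hom}(X,Y)$.

**(Sign)** *If an additive map $\theta\colon K_0\to\mathbb Z$ vanishes on no nonzero object of $\operatorname{add}T$, then it has the same sign on all of them.*

Indeed, if $\theta(X)=p>0$ and $\theta(Y)=-q<0$, then $\theta(X^{\oplus q}\oplus Y^{\oplus p})=0$. In the proof of Theorem A we use only the map $r$ defined by $r(P_1)=r(P_2)=1$.

**(Ends)** *Let $U\in\operatorname{tilt}_n(\Gamma)$ with $n\ge1$ and $U^{-n}\ne0\ne U^0$. Then $U^{-n}=Q^a$ and $U^0=P^b$ for some $a,b$, where $\{P,Q\}=\{P_1,P_2\}$.*

Indeed, every map $U^{-n}\to U^0$ is a chain map $U\to U[n]$. It is therefore null-homotopic, and hence radical. So $U^{-n}$ and $U^0$ have no common indecomposable summand.

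### The algebra $\Lambda$

Here $P_i=e_i\Lambda$, and
$$\operatorname{Hom}(P_j,P_i)=e_i\Lambda e_j=e_iAe_j\oplus D(e_jAe_i).$$
Put $R=e_1Ae_1=K[x]/(x^m)$, so that $DR\cong R$ as bimodules. We read off:

* **(Λ1)** The Cartan matrix of $\Lambda$ is $\begin{pmatrix}2m&\ell\\ \ell&2\end{pmatrix}$.
* **(Λ2)** $\operatorname{End}(P_1)=R\ltimes DR\cong K[x,t]/(x^m,t^2)$.
* **(Λ3)** The radicals of $\operatorname{End}(P_1)$ and $\operatorname{End}(P_2)$ annihilate $\operatorname{Hom}(P_2,P_1)=\bigoplus_iKy_i$. This holds because $xy_i=0$ and $e_1(DA)e_2=0$.

Theorem A needs nothing else about $\Lambda$.

## 3. Disconnectedness

**Proof of Theorem A(c).** Let $m=1$ and $\ell\ge2$. Let $T$ be tilting and let $X\in\operatorname{add}T$ satisfy $r(X)=0$. Then $[X]=a([P_1]-[P_2])$ for some integer $a$, so
$$\dim\operatorname{End}(X)=\chi(X,X)=(4-2\ell)a^2\le0.$$
Hence $X=0$. By (Sign), $r$ has the same sign on both summands of $T$. A mutation keeps one summand, so it preserves this sign. But $\Lambda$ is positive and $\Lambda[1]$ is negative. ∎

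## 4. Finiteness

Suppose that the off-diagonal Cartan entries of $\Gamma$ equal $1$. For either ordering $(P,Q)$ of $P_1,P_2$, write $\operatorname{Hom}(Q,P)=Ky$. Let
$$C=(Q\xrightarrow{\,y\,}P)$$
be the cone of $y$, an indecomposable complex in degrees $-1,0$.

The map $y$ is both a minimal left $\operatorname{add}P$-approximation and a minimal right $\operatorname{add}Q$-approximation. So $P\oplus C$ is a left mutation of $\Gamma$, and $C\oplus Q[1]$ is a right mutation of $\Gamma[1]$. Using both orderings, we obtain six members of $\operatorname{tilt}_1(\Gamma)$:
$$\Gamma,\qquad\Gamma[1],\qquad P\oplus C,\qquad C\oplus Q[1].\tag{1}$$

**Lemma 1.** *For $n\ge1$, every $U\in\operatorname{tilt}_n(\Gamma)$ lies in $\operatorname{tilt}_{n-1}(T)$ for one of the six complexes $T$ in* (1).

*Proof.* If $U^{-n}=0$, take $T=\Gamma$. If $U^0=0$, take $T=\Gamma[1]$. Otherwise, (Ends) gives $U^{-n}=Q^a$ and $U^0=P^b$. We need both summands $X$ of $T$ to satisfy
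$$\operatorname{Hom}(X,U[i])=0\quad(i\ge1),\qquad\operatorname{Hom}(U,X[j])=0\quad(j\ge n).\tag{2}$$

The complex $C$ satisfies (2). For degree reasons only $i=1$ and $j=n$ matter. The chain maps in question are given by maps $Q\to P^b$ and $Q^a\to P$. These factor through $y$, so they are null-homotopic.

Again for degree reasons, $P$ satisfies (2) if $\operatorname{Hom}(U,P[n])=0$, and $Q[1]$ satisfies (2) if $\operatorname{Hom}(Q,U)=0$. It remains to show that one of these two spaces vanishes.

A chain map $U\to U[n]$ is a map $Q^a\to P^b$, that is, $y$ times a scalar $b\times a$ matrix. It factors through the differential $U^{-1}\to U^0$ exactly when its columns are null-homotopic as maps $Q\to U$. It factors through the differential $U^{-n}\to U^{-n+1}$ exactly when its rows are null-homotopic as maps $U\to P[n]$. The null-homotopic maps $U\to U[n]$ are the sums of maps of these two kinds. Hence
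$$\operatorname{Hom}(Q,U)\otimes_K\operatorname{Hom}(U,P[n])\cong\operatorname{Hom}(U,U[n])=0,$$
and one of the factors is zero. ∎

**Corollary 2.** *If $\ell=1$, then $\Lambda$ is τ-tilting finite. If $\ell=m=1$, then $\Lambda$ is tilting-discrete.*

*Proof.* The first statement is Lemma 1 with $n=1$.

For the second, we show that $|\operatorname{tilt}_n(\Gamma)|\le6^n$ for every $\Gamma$ with Cartan matrix $\begin{pmatrix}2&1\\1&2\end{pmatrix}$. This is clear for $n=0$. Since $[C]=[P]-[Q]$, we have
$$\chi(C,C)=2,\qquad\chi(P,C)=\chi(C,Q[1])=1.$$
So for each $T$ in (1), the algebra $\operatorname{End}T$ has the same Cartan matrix as $\Gamma$. By (F3) and induction on $n$, we get $|\operatorname{tilt}_{n-1}(T)|\le6^{n-1}$. Now apply Lemma 1. ∎

## 5. Infiniteness

Write $J_X=\operatorname{rad}\operatorname{End}(X)$. For a tilting complex $P\oplus Q$ with $P,Q$ indecomposable, put
$$\operatorname{Irr}(Q,P)=\operatorname{Hom}(Q,P)\big/\big(J_P\operatorname{Hom}(Q,P)+\operatorname{Hom}(Q,P)J_Q\big).$$

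**Lemma 3.** *If $\dim\operatorname{Irr}(Q,P)\ge2$, then $\operatorname{tilt}_1(P\oplus Q)$ is infinite.*

*Proof.* By (F3) we may assume that $P\oplus Q=\Gamma$.

First, every complex $X=(Q^a\xrightarrow{d}P^a)$ with $a\ge1$ has $\operatorname{Hom}(X,X[1])\ne0$. Indeed, this space is the cokernel of
$$\operatorname{End}(P^a)\oplus\operatorname{End}(Q^a)\to\operatorname{Hom}(Q^a,P^a),\qquad(g,h)\mapsto gd-dh.$$
The induced map $M_a(K)\oplus M_a(K)\to M_a(\operatorname{Irr}(Q,P))$ kills $(1,1)$. Its rank is thus less than $2a^2$, so it is not onto.

Call a complex *good* if it has the form $Q^a\to P^b$, in degrees $-1,0$, with $b>a$. Suppose that $U\in\operatorname{tilt}_1(\Gamma)$ has a good summand and $U\ne\Gamma$. Then $U^{-1}\neq0$ and $P$ occurs in $U^0$. By (Ends), every nonzero $X\in\operatorname{add}U$ has the form $Q^a\to P^b$. By the previous paragraph, $r(X)=b-a\ne0$. So by (Sign), both summands of $U$ are good.

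Let $T_0<\Gamma$ be the left mutation of $\Gamma$ at $Q$. It lies in $\operatorname{tilt}_1(\Gamma)$ and has the good summand $P$. If $\operatorname{tilt}_1(\Gamma)$ were finite, (F2) would give a chain of mutations $T_0>T_1>\dots>T_k=\Gamma[1]$. Consecutive terms share a summand, so by induction both summands of every $T_i$ would be good. This is false for $\Gamma[1]$. ∎

**Proof of Theorem A(a) and (b).** Corollary 2 gives both "if" statements.

Let $\ell\ge2$. By (Λ3), $\dim\operatorname{Irr}(P_2,P_1)=\ell$. So $\operatorname{tilt}_1(\Lambda)$ is infinite by Lemma 3, and $\Lambda$ is neither τ-tilting finite nor tilting-discrete.

It remains to treat $\ell=1<m$. Take the tilting complex $T=P_1\oplus C$ from (1), where $C=(P_2\xrightarrow{y}P_1)$. Put $J=J_{P_1}$. By (Λ3),
$$\operatorname{Hom}(C,P_1)=\{f\in\operatorname{End}(P_1):fy=0\}=J.$$
An element $g\in J_C$ acts on this space by $f\mapsto fg^0$, where $g^0$ is the degree-zero component of a chain map representing $g$. Some power of $g$ is null-homotopic, so $g^0\in J$. Thus both radicals send $\operatorname{Hom}(C,P_1)$ into $J^2$, and (Λ2) gives
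$$\dim\operatorname{Irr}(C,P_1)\ge\dim J/J^2=2.$$
By Lemma 3, $\operatorname{tilt}_1(T)$ is infinite. Since $\Lambda\ge T$ and $T[1]\ge\Lambda[2]$, it is contained in $\operatorname{tilt}_2(\Lambda)$. So $\Lambda$ is not tilting-discrete. ∎

This completes the proof of Theorem A.

**Remark.** The equality $Jy=0$ is automatic when $\operatorname{Hom}(P_2,P_1)=Ky$, because $J$ is nilpotent. So the proof applies to every $\Gamma$ with $\dim\operatorname{Hom}(P_2,P_1)=1$ and $\dim J_{P_1}/J_{P_1}^2\ge2$. Every such algebra has exactly six two-term tilting complexes and infinitely many three-term ones.

## 6. Proof of Theorem B

Let $\ell\ge2$. We again separate $\Lambda$ from $\Lambda[1]$ by a sign.

**The case $\ell^2\ge4m$.** For $[X]=a[P_1]+b[P_2]$, put $\theta(X)=\ell a+2b$. Then
$$2\chi(X,X)=\theta(X)^2-(\ell^2-4m)a^2.$$
So $\theta(X)=0$ forces $\chi(X,X)\le0$, and the argument of §3 applies with $\theta$ in place of $r$.

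**The case $\ell^2<4m$.** Now the Cartan matrix is positive definite, but a grading lets us deform it to a matrix of rank one. Choose a real number $q>0$ with
$$q+q^{-1}+\ell-2=2\sqrt m.$$
Grade $A$ by $\deg y_1=1$ and $\deg y_2=-1$, with all other arrows in degree $0$. Setting $(DA)_d=D(A_{-d})$ makes $\Lambda$ a graded algebra.

For a finite-dimensional graded space $V$, put $\dim_qV=\sum_dq^d\dim V_d$. This is positive unless $V=0$. With $s_1=\sqrt m$ and $s_2=1$, our choice of $q$ gives
$$\dim_q e_i\Lambda e_j=2s_is_j\qquad(i,j\in\{1,2\}).$$

Let $P_j\langle d\rangle$ denote $P_j$ with its generator in degree $d$. A *graded complex* is a bounded complex of finite sums of such modules, with differentials of degree $0$. For a graded complex $X$, let $\theta_\pm(X)$ be the sum of the numbers $(-1)^kq^{\pm d}s_j$, taken over all $k$ and all summands $P_j\langle d\rangle$ of $X^k$, with multiplicity.

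If $X,Y$ are graded complexes, their ordinary Hom complex is a complex of graded spaces. Taking its Euler characteristic with respect to $\dim_q$ gives
$$\sum_k(-1)^k\dim_q\operatorname{Hom}(X,Y[k])=2\,\theta_-(X)\,\theta_+(Y).\tag{3}$$

Call a tilting complex $T$ *gradable* if both of its indecomposable summands are isomorphic to graded complexes. Let $X,Y$ be any graded complexes representing nonzero objects of $\operatorname{add}T$. Only $k=0$ contributes to (3), so
$$\theta_-(X)\theta_+(X)>0,\qquad\theta_-(Y)\theta_+(Y)>0,\qquad\theta_-(X)\theta_+(Y)\ge0.$$
Hence $\theta_+(X)$ and $\theta_+(Y)$ are nonzero and have the same sign. Each gradable $T$ therefore has a sign, independent of all choices. Two gradable tilting complexes with a common summand have the same sign.

Finally, mutation preserves gradability. Let $X\oplus Y$ be tilting, with $X,Y$ graded and indecomposable in the homotopy category. Choose homogeneous chain maps $f_1,\dots,f_p$ whose classes form a basis of $\operatorname{Hom}(X,Y)/J_Y\operatorname{Hom}(X,Y)$. Then $(f_i)\colon X\to Y^{\oplus p}$ is a minimal left $\operatorname{add}Y$-approximation. After shifting the grading on each copy of $Y$, this map has degree $0$, so its cone is graded. Right mutation is dual.

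Thus every tilting complex reachable from $\Lambda$ is gradable and positive, whereas $\Lambda[1]$ is negative. ∎

## References

* **[AIR]** T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014), 415–452.
* **[Ai1]** T. Aihara, *Tilting-connected symmetric algebras*, Algebr. Represent. Theory 16 (2013), 873–894.
* **[Ai2]** T. Aihara, *Examples of tilting-discrete symmetric algebras*, arXiv:2511.06695.
* **[AI]** T. Aihara, O. Iyama, *Silting mutation in triangulated categories*, J. Lond. Math. Soc. (2) 85 (2012), 633–668.
* **[AM]** T. Aihara, Y. Mizuno, *Classifying tilting complexes over preprojective algebras of Dynkin type*, Algebra Number Theory 11 (2017), 1287–1315.
* **[An]** M. A. Antipov, *Derived equivalence of symmetric special biserial algebras*, J. Math. Sci. (N.Y.) 147 (2007), 6981–6994.
* **[DIJ]** L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks and g-vectors*, Int. Math. Res. Not. 2019, no. 3, 852–892.
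* **[EJR]** F. Eisele, G. Janssens, T. Raedschelders, *A reduction theorem for τ-rigid modules*, Math. Z. 290 (2018), 1377–1413.
* **[HL]** P. He, B. Le, *Exchange graphs and τ-tilting complexes of surface rigid algebras*, arXiv:2610.41703.
* **[Hi]** N. Hiramae, *τ-Tilting finiteness of group algebras over generalized symmetric groups*, arXiv:2405.10726.
* **[PX]** L. G. Peng, J. Xiao, *Invariability of trivial extensions of tilted algebras under stable equivalences*, J. London Math. Soc. (2) 52 (1995), 61–72.
* **[R1]** J. Rickard, *Morita theory for derived categories*, J. London Math. Soc. (2) 39 (1989), 436–456.
* **[R2]** J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989), 303–317.
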